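\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}

\begin{document}

\title[Quantum homogeneous spaces in arbitrary characteristic]{Quantum homogeneous spaces of connected Hopf algebras in arbitrary characteristic}
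\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an affine connected Hopf algebra of finite Gel'fand-Kirillov dimension over any field. We construct one filtration of $H$ under which every left or right coideal subalgebra degenerates to a monomial subalgebra of a commutative truncated polynomial algebra. This extends a theorem of Brown and Gilmartin to positive characteristic, and shows that $H$ and its coideal subalgebras are noetherian, Auslander-Gorenstein and of integer dimension. In positive characteristic we prove further that $H$ is a finite free module over a central Hopf subalgebra whenever it is graded or satisfies a polynomial identity. This answers two questions of Brown and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $H$ be a connected Hopf algebra of finite Gel'fand-Kirillov dimension $n$ over a field $k$. When $k$ is algebraically closed of characteristic $0$, Zhuang \cite{Zhuang} proved that the coradical filtration degenerates $H$ to a polynomial algebra in $n$ variables. Brown and Gilmartin \cite[Theorem 1.1]{BG} obtained the corresponding result for a left or right coideal subalgebra $T$ of $H$: it degenerates to a polynomial algebra in $m=\GK T$ variables, and $m=n$ only when $T=H$. Zhou \cite{Zhou} later allowed any field of characteristic $0$, and required only $T$ to have finite dimension in this sense.

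Much less has been known in characteristic $p>0$. The algebra $H$ is still free over $T$, by Masuoka's work \cite{Masuoka}, and Zhou \cite[Theorem A]{Zhou} provides PBW bases, possibly on infinitely many generators. But the coradical filtration no longer gives finiteness properties: already for $k[x]$, with $x$ primitive, its associated graded algebra is not noetherian. Structure theorems have been obtained for restricted enveloping algebras, by Passman and Petrogradsky \cite{PP}, and for iterated Hopf Ore extensions, by Brown and Zhang \cite{BZ}.

\subsection{} Our first result removes all hypotheses on the field. Write $p\geq 0$ for the characteristic of $k$, and put $\Pi=\{1,p,p^2,\ldots\}$ if $p>0$ and $\Pi=\{1\}$ if $p=0$. We read $X^{\infty}$ as $0$.

\begin{theorem}\label{main}
Let $H$ be an affine connected Hopf algebra of finite Gel'fand-Kirillov dimension $n$ over an arbitrary field $k$. Then $H$ has a bialgebra filtration by finite dimensional subspaces, starting with $k$, with the following properties.
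\begin{enumerate}
\item $\gr H=k[X_1,\ldots,X_s]/\langle X_1^{h_1},\ldots,X_s^{h_s}\rangle$, where the $X_i$ are homogeneous and primitive and $h_i\in\Pi\cup\{\infty\}$. Exactly $n$ of the $h_i$ are infinite.
\item For every left or right coideal subalgebra $T$ of $H$ there are $q_i=q_i(T)\in\Pi\cup\{\infty\}$, with $q_i\leq h_i$, such that
$$\gr T=k[X_1^{q_1},\ldots,X_s^{q_s}]\subseteq \gr H.$$
\item $\GK T$ is the number of $i$ with $q_i<h_i=\infty$.
\item Let each of $L\subseteq T$ be a left or right coideal subalgebra. Then $T$ is a free left and right $L$-module. Its rank is finite if and only if $\GK L=\GK T$, and then the rank belongs to $\Pi$.
\end{enumerate}
\end{theorem}

The proof is in \S\ref{filtration} and \S\ref{proofmain}. If $p=0$, then $H$ is automatically affine \cite{Zhuang,Zhou}, each $\gr T$ is a polynomial algebra on a subset of the variables, and (4) is the dimension criterion of \cite{BG}. If $p>0$, affineness cannot be omitted, and both truncated variables and finite ranks greater than $1$ occur; see \S\ref{examples}.

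\subsection{} Filtered-graded methods now give the following, proved in \S\ref{homological}.

\begin{corollary}\label{homo}
Let $H$ be as in Theorem \ref{main}, and let $T$ be a left or right coideal subalgebra with $\GK T=m$.
\begin{enumerate}
\item $T$ is affine and noetherian.
\item $T$ is Auslander-Gorenstein, GK-Cohen-Macaulay and AS-Gorenstein, of injective dimension $m$.
\end{enumerate}
\end{corollary}

It was asked in \cite{BGsurvey} whether affine Hopf algebras of finite Gel'fand-Kirillov dimension are noetherian; see \cite{AHV} for recent work in characteristic $0$. Part (1) settles the connected case over all fields. The growth hypothesis can in fact be weakened, to an extent which is best possible (\S\ref{examples}).

\begin{theorem}\label{gap}
Let $H$ be a connected Hopf algebra over any field.
\begin{enumerate}
\item $\GK H$ is an integer or infinite.
\item Suppose that $H$ is generated by a finite dimensional subspace $U\ni 1$. Then either $\GK H<\infty$, or there is $c>0$ with $\dim U^d\geq 2^{c\sqrt d}$ for all large $d$.
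\end{enumerate}
\end{theorem}

\subsection{The Hopf centre} When $p>0$, the enveloping algebra of a finite dimensional Lie algebra is a finite free module over a central Hopf subalgebra, by Jacobson's theorem \cite{Jac}. Brown and Zhang proved that iterated Hopf Ore extensions are finite over their centres. They asked whether these algebras are finite over central Hopf subalgebras \cite[Question 2.6]{BZ}, and whether affine connected graded Hopf algebras of finite Gel'fand-Kirillov dimension are finite over affine centres \cite[Question 2.7]{BZ}. The next two results, proved in \S\ref{conclusion}, answer both questions positively.

\begin{theorem}\label{centre}
Let $H$ be an affine connected Hopf algebra over a field of characteristic $p>0$. The following are equivalent.
\begin{enumerate}
\item $H$ satisfies a polynomial identity.
\item $H$ is a finite module over its centre.
\item $H$ is a free module of rank a power of $p$ over a central Hopf subalgebra $\cZ$.
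\end{enumerate}
When these hold, every left or right coideal subalgebra $T$ is free, of rank a power of $p$, over the central coideal subalgebra $T\cap\cZ$.
\end{theorem}

\begin{corollary}\label{cases}
Let $p>0$ and let $H$ be as in Theorem \ref{main}. The conditions of Theorem \ref{centre} hold, and the centre of $H$ is affine, in each of the following cases.
\begin{enumerate}
\item $H$ is an iterated Hopf Ore extension of $k$.
\item $H=\bigoplus_{d\geq0}H(d)$ is graded as an algebra and as a coalgebra, with $H(0)=k$.
\item $n\leq1$, or $H$ is a domain and $n\leq 2$.
\end{enumerate}
\end{corollary}

For general affine Hopf algebras (1) does not imply (3) in Theorem \ref{centre}; see \cite{GL} for an example in characteristic $0$. One would like to know that the conditions of Theorem \ref{centre} hold for \emph{every} $H$ of finite Gel'fand-Kirillov dimension when $p>0$, as suggested in \cite[Remarks 2.5(2)]{BZ}. We have not proved this. What remains is discussed in \S\ref{questions}.

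\subsection{Methods and earlier work} The growth estimate behind Theorem \ref{gap} is the one familiar for enveloping algebras \cite{Smith,PP}. We reach it by passing to the graded algebra of the augmentation ideal, a classical device which is used for graded Hopf algebras in \cite{BGZ}. Choosing weights so as to obtain a commutative degeneration is also a standard idea; compare \cite[Theorem 4.3]{BZ}. For iterated Hopf Ore extensions in characteristic $0$, a relative of Theorem \ref{main}(2) is the PBW inheritance theorem of Yu and Zhou \cite{YZ}, which builds on work of Kharchenko.

The main step towards Theorem \ref{centre} is to show that an infinite dimensional affine connected PI Hopf algebra has infinitely many independent primitive elements. For this we study simple modules over a non-archimedean field. Tensoring such a module with a fixed representation moves its eigenvalues through only finitely many scales. At each scale the movement is a translation, and so has order dividing $p$.

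\subsection{Layout and notation} Definitions are collected in \S2. Examples are treated in \S3, among them the commutative algebras which occur as $\gr H$. The filtration is constructed and applied in \S4. The Hopf centre is studied in \S5 and polynomial identities in \S6, and \S7 lists open questions.

The coproduct, counit and antipode are $\Delta$, $\epsilon$ and $S$, and $H^+=\ker\epsilon$. We write $P(H)$ for the space of primitive elements and $Z(H)$ for the centre, and put $(\ad x)(h)=xh-hx$. Unadorned tensor products are over $k$. A \emph{coideal subalgebra} means a left or a right one.

\section{Basic definitions}

\subsection{The coradical filtration}\label{corad} A Hopf algebra $H$ is \emph{connected} if its coradical is $k$. Its coradical filtration is then given by $H_0=k$ and $H_{r+1}=\Delta^{-1}(k\otimes H+H\otimes H_r)$. Let $\delta_r:H\to H^{\otimes r}$ be the iterated coproduct followed by $(\id-\epsilon)^{\otimes r}$. We use these standard facts; see \cite[Chapter 5]{Mont}.
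\begin{enumerate}
\item $\{H_r\}$ is an algebra and coalgebra filtration, $H_r=\ker\delta_{r+1}$, and $\delta_r$ embeds $H_r/H_{r-1}$ in $P(H)^{\otimes r}$. So all $H_r$ are finite dimensional if $P(H)$ is.
\item A coalgebra map defined on $H$ is injective if it is injective on $H_1=k\oplus P(H)$. Thus a nonzero coideal contains a nonzero primitive element.
\item $S$ is bijective, and sub-bialgebras and quotient bialgebras of $H$ are connected Hopf algebras.
\end{enumerate}

\begin{lemma}\label{squarefree}
If $y_1,\ldots,y_r$ are linearly independent primitive elements of a bialgebra, then the $2^r$ products $y_{i_1}\cdots y_{i_j}$ with $i_1<\cdots<i_j$ are linearly independent.
\end{lemma}

\begin{proof}
The map $\delta_j$ kills the products of fewer than $j$ factors. It sends a product of $j$ factors to the sum of all permutations of $y_{i_1}\otimes\cdots\otimes y_{i_j}$, and these sums are linearly independent.
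\end{proof}

\subsection{Coideal subalgebras and filtrations}\label{filtdef} A subalgebra $T$ is a \emph{left coideal subalgebra} if $\Delta(T)\subseteq H\otimes T$. The right coideal subalgebras of $H$ are the left ones of $H^{\mathrm{cop}}$.

A \emph{bialgebra filtration} is an exhaustive chain of subspaces $k=F_0\subseteq F_1\subseteq\cdots$ with $F_dF_e\subseteq F_{d+e}$ and $\Delta(F_d)\subseteq\sum_e F_e\otimes F_{d-e}$. Then $\gr H$ is a graded bialgebra. The \emph{symbol} of $h\in F_d\setminus F_{d-1}$ is its class in $F_d/F_{d-1}$. Subspaces and quotients of $H$ always carry the induced filtrations. If $T$ is a left coideal subalgebra, then
$$\Delta(T\cap F_d)\subseteq\sum_eF_e\otimes(T\cap F_{d-e}),$$
so $\gr T$ is a graded left coideal subalgebra of $\gr H$.

\begin{definition}\label{monomial}
A \emph{monomial Hopf algebra} is a graded Hopf algebra
$$E=k[X_1,\ldots,X_s]/\langle X_1^{h_1},\ldots,X_s^{h_s}\rangle,\qquad h_i\in\Pi\cup\{\infty\},$$
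in which each $X_i$ is primitive of positive degree $w_i$, and the numbers $qw_i$, for $q\in\Pi$ and $1\leq i\leq s$, are all distinct. A bialgebra filtration of $H$ is \emph{monomial} if $\gr H$ is a monomial Hopf algebra.
\end{definition}

Variables with $h_i=1$ are zero and may be discarded.

\section{Examples}

\subsection{Monomial Hopf algebras} Let $E$ be as in Definition \ref{monomial}. It has a basis of monomials $X^\alpha$ with $\alpha_i<h_i$, and $\Delta(X^\alpha)=\sum_\beta\binom{\alpha}{\beta}X^\beta\otimes X^{\alpha-\beta}$. Let $\sigma(\alpha)$ be the sum of all base $p$ digits of all the $\alpha_i$ when $p>0$, and $\sum_i\alpha_i$ when $p=0$.

\begin{lemma}\label{model}
\begin{enumerate}
\item The term $E_r$ of the coradical filtration is spanned by the $X^\alpha$ with $\sigma(\alpha)\leq r$. In particular, the $X_i^q$ with $q\in\Pi$ and $q<h_i$ form a basis of $P(E)$.
\item Every graded coideal subalgebra $D$ of $E$ equals $k[X_1^{q_1},\ldots,X_s^{q_s}]$ for some $q_i\in\Pi\cup\{\infty\}$ with $q_i\leq h_i$.
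\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coalgebra $E$ is $\mathbb N^s$-graded, so $E_r$ is spanned by monomials. The monomial $X^\alpha$ is a product of $\sigma(\alpha)$ primitive elements $X_i^q$, so it lies in $E_{\sigma(\alpha)}$. The multinomial coefficient of this factorisation is nonzero in $k$, by Lucas' theorem if $p>0$. Hence $\delta_{\sigma(\alpha)}(X^\alpha)\neq0$ for $\alpha\neq0$.

(2) Since $E$ is cocommutative, $D$ is stable under the maps $\partial_\beta:X^\alpha\mapsto\binom{\alpha}{\beta}X^{\alpha-\beta}$. Let $q_i$ be the least $q\in\Pi$ with $X_i^q\in D$, or $\infty$ if there is none. The subalgebra $D'=k[X_1^{q_1},\ldots,X_s^{q_s}]$ of $D$ is spanned by the $X^\alpha$ with $q_i\mid\alpha_i$ for all $i$, where $\infty\mid\alpha_i$ means $\alpha_i=0$.

Suppose that $D\neq D'$, and take a homogeneous $f\in D\setminus D'$ of least degree. We may assume that no monomial of $f$ lies in $D'$. Let $X^\alpha$ occur in $f$, and choose $i$ with $q_i\nmid\alpha_i$. Let $q$ be the largest element of $\Pi$ dividing $\alpha_i$, so that $q<q_i$, and define $\beta$ by $X^\beta X_i^q=X^\alpha$. As $\binom{\alpha_i}{q}\neq0$ in $k$, the monomial $X_i^q$ occurs in $\partial_\beta f$. So $\partial_\beta f\in D\setminus D'$, and minimality gives $\beta=0$.

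Thus each monomial of $f$ has the form $X_i^q$ with $q\in\Pi$ and $q<q_i$. These have distinct degrees, so $f$ is a multiple of one of them. This contradicts the definition of $q_i$.
\end{proof}

\subsection{The hypotheses and conclusions are sharp}\label{examples} Let $p>0$ in (1), (2) and (3).

(1) In $k[x]$, with $x$ primitive, every $x^{p^j}$ is primitive. The graded algebra of the coradical filtration is therefore $k[y_0,y_1,\ldots]/\langle y_0^p,y_1^p,\ldots\rangle$, so a different filtration is needed in Theorem \ref{main}. The Hopf subalgebra $k[x^{p^j}]$ has the same Gel'fand-Kirillov dimension as $k[x]$, and the rank is $p^j$.

(2) The algebra $k[y_0,y_1,\ldots]/\langle y_0^p,y_1^p,\ldots\rangle$, with all $y_j$ primitive, is a connected Hopf algebra of Gel'fand-Kirillov dimension $0$ which is not noetherian. So affineness is needed.

(3) The Hopf algebra $k[x]/\langle x^p\rangle$ shows that truncated variables are unavoidable, and that ``Gorenstein'' cannot be replaced by ``regular'' in Corollary \ref{homo}.

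(4) Over any field, let $\mathfrak m$ be the Lie algebra with basis $e_1,e_2,\ldots$ and nonzero brackets $[e_1,e_i]=e_{i+1}$ for $i\geq2$. Its enveloping algebra is generated by $e_1$ and $e_2$. With $\deg e_i=i$, its Hilbert function is the partition function. So the growth rate in Theorem \ref{gap}(2) is attained; compare \cite{Smith}.

\section{Coideal subalgebras of connected Hopf algebras}

\subsection{Existence of monomial filtrations}\label{filtration}

\begin{theorem}\label{exists}
Let $H$ be a connected Hopf algebra generated by a finite dimensional subspace $U\ni1$. Then either $H$ has a monomial filtration, or there is $c>0$ with $\dim U^d\geq2^{c\sqrt d}$ for all large $d$.
\end{theorem}

\begin{proof}
\emph{Step 1: two degenerations.} Let $C$ be a finite dimensional subcoalgebra containing $U$. Its coradical filtration is $C_i=C\cap H_i$; say $C=C_N$. Let $G_d$ be the span of the products $c_1\cdots c_r$ with $r\geq0$, $c_j\in C_{i_j}\cap H^+$ and $\sum_ji_j\leq d$. This is a bialgebra filtration, and $G_d\subseteq C^d$. The graded bialgebra $B=\bigoplus_aB(a)$ which it defines is generated in degrees at most $N$.

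Let $I$ be the augmentation ideal of $B$. Since $\Delta(I^b)\subseteq\sum_jI^j\otimes I^{b-j}$, the algebra $B'=\bigoplus_bI^b/I^{b+1}$ is a bigraded bialgebra, with components $B'(a,b)$. We have $I^b\cap B(a)=0$ for $b>a$, so $\sum_b\dim B'(a,b)=\dim B(a)$. The algebra $B'$ is generated by the finite dimensional space $\fl_1=I/I^2$, which consists of primitive elements and has first degrees at most $N$. Put $\fl_{b+1}=[\fl_1,\fl_b]$. Then $\fl=\bigoplus_b\fl_b$ is a Lie subalgebra of $P(B')$.

Suppose that every $\fl_b$ is nonzero. Choose a nonzero bihomogeneous element in each $\fl_b$; its first degree is at most $Nb$. Lemma \ref{squarefree}, applied to the first $r$ of these elements, gives
$$\dim C^{Nr^2}\geq\dim G_{Nr^2}\geq2^r.$$
As $C$ lies in a power of $U$, the second alternative holds. So we may assume that some $\fl_b$ is zero, and hence that $\fl$ is finite dimensional.

\emph{Step 2: lifting the relations.} Let $y_1,\ldots,y_s$ be a bihomogeneous basis of $\fl$, with $y_i\in B'(a_i,b_i)$; note that $1\leq b_i\leq a_i$. Let $G_{a,b}$ be the preimage in $G_a$ of $I^b\cap B(a)$, so that $G_{a,b}/G_{a,b+1}=B'(a,b)$. Lift $y_i$ to $x_i\in G_{a_i,b_i}$.

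For a word $\omega$ in $1,\ldots,s$, let $x_\omega$ be the corresponding product, $\ell(\omega)$ the length, and $\mathbf d(\omega)=(a(\omega),b(\omega))$ the sum of the bidegrees of its letters. Thus $\ell(\omega)\leq b(\omega)\leq a(\omega)$. Write $(a',b')\prec(a,b)$ if $a'<a$, or if $a'=a$ and $b'>b$. Because the $y_i$ generate $B'$, the space $G_{a,b}$ is spanned by the $x_\omega$ with $\mathbf d(\omega)\preceq(a,b)$. Since $\fl$ is a Lie algebra of primitive elements,
\begin{align}
[x_i,x_j]&\in\sum_{\mathbf d(l)=\mathbf d(ij)}kx_l+\sum_{\mathbf d(\omega)\prec\mathbf d(ij)}kx_\omega,\label{rel1}\\
\Delta(x_i)-x_i\otimes1-1\otimes x_i&\in\sum_{\mathbf d(\omega\omega')\prec\mathbf d(i)}k\,x_\omega\otimes x_{\omega'}.\label{rel2}
\end{align}

\emph{Step 3: choosing weights.} Take an integer $M>2\max_ia_i$, and give $x_i$ the positive weight $v_i=M^2a_i-Mb_i+1$. A word then has weight $v(\omega)=M^2a(\omega)-Mb(\omega)+\ell(\omega)$. If $b\leq a<M$ and $\mathbf d(\omega)\prec(a,b)$, then
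$$v(\omega)<M^2a-Mb.$$
Indeed, if $a(\omega)=a$ then $b(\omega)\geq b+1$ and $\ell(\omega)<M$, while if $a(\omega)<a$ then $v(\omega)\leq M^2(a-1)$. Also $v_l=v_i+v_j-1$ when $\mathbf d(l)=\mathbf d(ij)$. Hence all terms on the right of \eqref{rel1} have weight less than $v_i+v_j$, and all those on the right of \eqref{rel2} have weight less than $v_i$.

These are finitely many strict inequalities. They therefore persist for the weights $w_i=Lv_i+\varepsilon_i$, if the $\varepsilon_i$ are fixed and $L$ is large. If $p=0$, take $\varepsilon_i=i$. If $p>0$, take $\varepsilon_i=1+pi$ and $L$ divisible by $p$. For large $L$ the $w_i$ are distinct, and they are prime to $p$ if $p>0$. So the numbers $qw_i$, for $q\in\Pi$, are all distinct.

\emph{Step 4: the filtration.} Let $F_d$ be the span of the $x_\omega$ of $w$-weight at most $d$. By \eqref{rel1} and \eqref{rel2}, this is a bialgebra filtration, and the classes $\bar x_i\in F_{w_i}/F_{w_i-1}$ are commuting primitive generators of $\gr H$. Let $h_i$ be the least $q\in\Pi$ with $\bar x_i^q=0$, or $\infty$ if there is none. We obtain a graded bialgebra map from the monomial Hopf algebra $E$ with these $h_i$ and $w_i$ onto $\gr H$. The basis of $P(E)$ in Lemma \ref{model}(1) is sent to nonzero elements of distinct degrees. So the map is injective on $E_1$, and is an isomorphism by \S\ref{corad}(2).
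\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{gap}}\label{proofmain} We use the fact that an algebra with a finite dimensional filtration and an affine commutative associated graded algebra has the same Gel'fand-Kirillov dimension as that graded algebra \cite[Proposition 6.6]{KL}.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{exists}, $H$ has a monomial filtration. This gives (1). Part (2) follows from \S\ref{filtdef} and Lemma \ref{model}(2), and (3) follows from (2).

For (4), we have $q_i(T)\leq q_i(L)$ for all $i$. Thus $\gr T$ is a free $\gr L$-module, with basis the monomials $X^\alpha\in\gr T$ such that $\alpha_i<q_i(L)$ for all $i$. Any elements of $T$ with these symbols form a basis of $T$ as a left and as a right $L$-module. The rank is $\prod_iq_i(L)/q_i(T)$, where $\infty/\infty=1$. It is finite exactly when $q_i(L)$ and $q_i(T)$ are infinite for the same $i$. By (3), this happens exactly when $\GK L=\GK T$.
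\end{proof}

The same proof shows that a proper inclusion $L\subsetneq T$ strictly decreases some $q_i$. Hence
\begin{equation}\label{acc}
H\textit{ satisfies the ascending chain condition on left coideal subalgebras.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{gap}]
An algebra with a monomial filtration has finite integer Gel'fand-Kirillov dimension. So (2), and (1) for affine $H$, follow from Theorem \ref{exists}. In general $H$ is the directed union of the affine Hopf subalgebras generated by its finite dimensional subcoalgebras, and $\GK H$ is the supremum of their dimensions.
\end{proof}

\subsection{Homological properties}\label{homological} Write $j(M)$ for the least $i$ with $\Ext^i_T(M,T)\neq0$. The algebra $T$ is GK-Cohen-Macaulay if $j(M)+\GK M=\GK T$ for all nonzero finitely generated modules $M$. It is AS-Gorenstein of dimension $m$ if it has injective dimension $m$, and $\Ext^i_T(k,T)$ is one-dimensional for $i=m$ and zero otherwise. Both conditions are required on both sides.

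\begin{proof}[Proof of Corollary \ref{homo}]
The argument is that of \cite[\S4.2]{BG}, with ``Gorenstein'' in place of ``regular''. By Theorem \ref{main}(2), $\gr T$ is the tensor product of a polynomial algebra in $m$ variables with finitely many algebras $k[Y]/\langle Y^q\rangle$. It is thus an affine commutative graded complete intersection of Krull dimension $m$, and has all the stated properties. In particular (1) holds.

By \cite[Theorem 3.9]{Bjork} and its proof, $T$ is Auslander-Gorenstein of injective dimension at most $m$, and $j(M)=j(\gr M)$ for a good filtration of a finitely generated module $M$. Also $\GK M=\GK\gr M$ by \cite[Proposition 6.6]{KL}. So $T$ is GK-Cohen-Macaulay, and $j(k)=m$. Finally, $\Ext^i_T(k,T)$ has a filtration whose associated graded space is a subquotient of $\Ext^i_{\gr T}(k,\gr T)$. This gives the AS-Gorenstein property.
\end{proof}

\section{The Hopf centre}

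In this section $p>0$, and $H$ is an affine connected Hopf algebra of finite Gel'fand-Kirillov dimension, with a fixed monomial filtration $\{F_d\}$.

\subsection{Central primitive elements} A \emph{$p$-polynomial} in $x$ is a linear combination of the powers $x^{p^j}$. It is primitive if $x$ is.

\begin{lemma}\label{sparse}
For every $x\in P(H)$ there is a nonzero $p$-polynomial $f$ with $f(x)$ central. If $P(H)$ is infinite dimensional, it contains a central element which is transcendental over $k$.
\end{lemma}

\begin{proof}
The condition $\delta_{r+1}(h)=0$ passes from $h$ to its symbol. By Lemma \ref{model}(1), therefore,
\begin{equation}\label{polylog}
\dim(H_r\cap F_d)\leq\bigl(1+s(1+\log_pd)\bigr)^r\qquad(d\geq1).
\end{equation}
Let $x\in F_w$ be primitive. Then $\ad x$ is a coderivation, and it preserves each $H_r$. If $h\in H_r\cap F_d$, the $J+1$ elements $(\ad x)^j(h)$ with $0\leq j\leq J$ lie in $H_r\cap F_{d+Jw}$. By \eqref{polylog} they are linearly dependent for large $J$.

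Hence $\ad x$ preserves a finite dimensional subspace which generates $H$. On this subspace the operators $(\ad x)^{p^j}=\ad(x^{p^j})$ are linearly dependent. This proves the first claim.

The symbol of a nonzero primitive element is a multiple of some $X_i^q$ with $q<h_i$, and only finitely many such monomials have $h_i<\infty$. So if $P(H)$ is infinite dimensional, some $x\in P(H)$ has a symbol which is not nilpotent. Then $x$ is transcendental, and so is $f(x)$.
\end{proof}

\subsection{Factoring out the Hopf centre} The \emph{Hopf centre} of $H$ is
$$\cZ=\Delta^{-1}(H\otimes Z(H)).$$
It is the largest central Hopf subalgebra of $H$. This is known (see \cite{CK}), but the proof is short. The counit axiom and coassociativity show that $\cZ$ is a central left coideal subalgebra, and it clearly contains every central subcoalgebra. For $z\in\cZ$ and $h\in H$ we have $\sum z_1h_1\otimes z_2h_2=\sum h_1z_1\otimes z_2h_2$. Multiplying on the right by $1\otimes S(h_3)$ gives $\sum z_1h\otimes z_2=\sum hz_1\otimes z_2$. So $\Delta(\cZ)\subseteq Z(H)\otimes\cZ$, and coassociativity now gives $\Delta(\cZ)\subseteq\cZ\otimes\cZ$.

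Put $\overline H=H/\cZ^+H$. This is again an affine connected Hopf algebra of finite Gel'fand-Kirillov dimension. Let $\rho:H\to H\otimes\overline H$ be the coaction induced by $\Delta$.

\begin{lemma}\label{lift}
\begin{enumerate}
\item The rank of $H$ over $\cZ$ is $\dim\overline H$, and $\GK\overline H=\GK H-\GK\cZ$.
\item $\cZ=\{h\in H:\rho(h)=h\otimes1\}$.
\item For each $\bar y\in P(\overline H)$ there is $y\in H$ with $\rho(y)=y\otimes1+1\otimes\bar y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q_i=q_i(\cZ)$. The basis of $H$ over $\cZ$ found in \S\ref{proofmain} shows that $\gr(\cZ^+H)=(\gr\cZ)^+\gr H$. Thus
$$\gr\overline H=k[X_1,\ldots,X_s]/\langle X_1^{q_1},\ldots,X_s^{q_s}\rangle,$$
which gives (1). The $X^\alpha$ with all $\alpha_i<q_i$ span a subcoalgebra of $\gr H$ which maps isomorphically onto $\gr\overline H$. Hence $\gr H\cong\gr\cZ\otimes\gr\overline H$ is a cofree $\gr\overline H$-comodule. Consider the filtered complex
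$$0\longrightarrow\cZ\longrightarrow H\xrightarrow{\;d^0\;}H\otimes\overline H\xrightarrow{\;d^1\;}H\otimes\overline H\otimes\overline H,$$
where $d^0h=\rho(h)-h\otimes1$ and $d^1(h\otimes g)=\rho(h)\otimes g-h\otimes\Delta(g)+h\otimes g\otimes1$. Its associated graded complex is the start of the cobar complex of a cofree comodule, and is exact. So the complex itself is exact. This gives (2), and also (3), because $d^1(1\otimes\bar y)=0$.
\end{proof}

\begin{proposition}\label{reduce}
The space $P(\overline H)$ is finite dimensional.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{sparse}, $\overline H$ has a central primitive element $\bar y$ which is transcendental. Choose $y$ as in Lemma \ref{lift}(3) and put $D=\ad y$. Since $\bar y$ is central, $\rho D=(D\otimes\id)\rho$. So $D$ is an endomorphism of the $\overline H$-comodule $H$.

Every nonzero finite dimensional subcomodule $U$ contains a nonzero coinvariant, because $\overline H$ is connected. This coinvariant lies in $\cZ$, so $D$ kills it, and $\dim D(U)<\dim U$. Therefore $D$ is locally nilpotent. As $H$ is affine, $D^q=\ad(y^q)$ kills a generating set for some $q\in\Pi$. Thus $z=y^q$ is central, and $\rho(z)=z\otimes1+1\otimes\bar y^q$.

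By coassociativity, $(\id\otimes\rho)\Delta(z)=\Delta(z)\otimes1+1\otimes1\otimes\bar y^q$. It follows that
$$(\id\otimes\rho)(\Delta(z)-1\otimes z)=(\Delta(z)-1\otimes z)\otimes1.$$
So $\Delta(z)\in1\otimes z+H\otimes\cZ\subseteq H\otimes Z(H)$, that is, $z\in\cZ$. But then $\bar y^q=0$, a contradiction.
\end{proof}

To show that $H$ is finite over $\cZ$, we must therefore pass from $\dim P(\overline H)<\infty$ to $\dim\overline H<\infty$. We do this now for graded algebras, and in \S6 for PI algebras.

\subsection{The graded case} The proof is modelled on the growth of normalisers in a nilpotent Lie algebra.

\begin{proposition}\label{graded}
Suppose that $H$ is graded as in Corollary \ref{cases}(2). If $P(H)$ is finite dimensional, then so is $H$.
\end{proposition}

\begin{proof}
By \eqref{acc} there is a maximal finite dimensional graded left coideal subalgebra $T$. Suppose that $T\neq H$, and put
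$$N=\{y\in H:\Delta(y)\in1\otimes y+H\otimes T\}.$$
This is a graded subspace containing $T$. It is larger than $T$, since it contains any homogeneous element of least degree outside $T$. If $T\subseteq H_r$ then $N\subseteq H_{r+1}$, so $N$ is finite dimensional by \S\ref{corad}(1). Choose a homogeneous $y\in N\setminus T$ of greatest degree.

We show by induction on degree that $[y,t]\in T$ for every homogeneous $t\in T$. This is clear in degree $0$. In positive degree, $\Delta(t)=1\otimes t+\sum h'\otimes t'$ with the $t'\in T$ homogeneous of smaller degree. Hence
$$\Delta[y,t]\in1\otimes[y,t]+\sum h'\otimes[y,t']+H\otimes T=1\otimes[y,t]+H\otimes T.$$
So $[y,t]\in N$. Its degree exceeds that of $y$, so it lies in $T$.

Now $1\otimes y$ normalises the algebra $H\otimes T$. Jacobson's formula for the $p$th power of a sum gives $\Delta(y^p)\in1\otimes y^p+H\otimes T$. So $y^p\in N$, and $y^p\in T$ by comparing degrees. Therefore $\sum_{j<p}Ty^j$ is a finite dimensional graded left coideal subalgebra, properly containing $T$. This is a contradiction.
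\end{proof}

\section{Polynomial identities}

\begin{theorem}\label{PI}
Let $H$ be an affine connected Hopf algebra satisfying a polynomial identity, over a field of characteristic $p>0$. If $P(H)$ is finite dimensional, then so is $H$.
\end{theorem}

The proof occupies \S\S\ref{setup}--\ref{invariant}. Hypotheses and conclusion are unaffected by extending $k$, so we take $k$ to be algebraically closed.

\subsection{Preparations}\label{setup} We need the following facts about an affine PI algebra $A$ over $k$; see \cite[Chapter 10]{KL} and \cite[Chapter 13]{MR}.
\begin{enumerate}
\item[(i)] $\GK A$ is finite, and the simple $A$-modules have bounded finite dimension.
\item[(ii)] For a prime ideal $\fp$, the quotient ring $Q(A/\fp)$ is obtained by inverting the nonzero central elements. It is central simple over a finitely generated field $K_\fp$ of transcendence degree $\GK A/\fp$.
\item[(iii)] If $A$ is noetherian, there are primes $\fp$ with $\GK A/\fp=\GK A$. They are minimal, so finite in number.
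\end{enumerate}
By (i) and Corollary \ref{homo}, $H$ is noetherian. Two more facts then apply.
\begin{enumerate}
\item[(iv)] The finite dimensional $H$-modules separate the elements of $H$. Indeed, a finitely generated essential extension of a simple module over a noetherian PI ring has finite length \cite{Jat}.
\item[(v)] Being an affine noetherian PI Hopf algebra, $H$ has an artinian classical quotient ring $Q$ \cite[Theorem 0.2]{WZ}. The semisimple quotient of $Q$ is the product of the $Q(H/\fp)$, over the minimal primes $\fp$.
\end{enumerate}

Assume, for a contradiction, that $n=\GK H\geq1$. Fix a monomial filtration $\{F_d\}$, numbered so that $h_i=\infty$ exactly for $i\leq n$, and elements $x_i\in F_{w_i}$ with symbols $X_i$. The ordered monomials $x^\alpha$ with $\alpha_i<h_i$ and $\sum_i\alpha_iw_i\leq d$ form a basis of $F_d$.

By (iv), there is a finite dimensional $H$-module $V$ such that $P(H)\to\End V$ is injective. We take $V$ to have the trivial module as a direct summand. The ideals $\Ann V^{\otimes m}$ then decrease, and their intersection is a coideal containing no nonzero primitive element. By \S\ref{corad}(2),
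\begin{equation}\label{inner}
\bigcap_m\Ann V^{\otimes m}=0.
\end{equation}

Let $\Omega$ be an algebraically closed field of transcendence degree $n$ over $k$, and put $H_\Omega=H\otimes\Omega$. All $H_\Omega$-modules below are finite dimensional over $\Omega$. Let $W$ be a simple one. Its annihilator $\fp$ in $H$ is prime, and the centre of $H/\fp$ acts by scalars, giving a $k$-embedding $\iota:K_\fp\to\Omega$. By (ii), $W$ is the unique simple module $W(\fp,\iota)$ of $Q(H/\fp)\otimes_{K_\fp}\Omega$. The group $\Aut(\Omega/k)$ acts on modules through their matrix entries, with $\gamma W(\fp,\iota)=W(\fp,\gamma\iota)$.

Let $\cO(W)$ be the set of isomorphism classes of composition factors of the modules $V^{\otimes m}\otimes W$, for $m\geq0$. Then $\cO(\gamma W)=\gamma\cO(W)$, and $\cO(W')\subseteq\cO(W)$ for $W'\in\cO(W)$. We shall find a $W$ for which $\cO(W)$ is finite, and use it to contradict \eqref{inner}.

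\subsection{Modules near infinity} Given a non-archimedean absolute value on $\Omega$, write $a\sim b$ if $|a-b|<|a|$.

\begin{lemma}\label{large}
There are a non-archimedean absolute value on $\Omega$, trivial on $k$, a real number $\theta>1$, elements $u_1,\ldots,u_n\in\Omega$, and a simple $H_\Omega$-module $W_0$ with an ultrametric norm, such that:
\begin{enumerate}
\item $|g(u_1,\ldots,u_n)|=\theta^{\deg g}$ for each nonzero polynomial $g$ over $k$, the $i$th variable having degree $w_i$;
\item each $h\in F_d$ acts on $W_0$ with norm at most $\theta^d$;
\item for $i\leq n$, each eigenvalue $\lambda$ of $x_i$ on $W_0$ satisfies $\lambda\sim u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W_0=W(\fp,\iota)$, where $\GK H/\fp=n$. For $i\leq n$ let $\Lambda_i$ be the set of eigenvalues of $x_i$ on $W_0$, and let $R_0$ be the $k$-algebra generated by all the $\Lambda_i$. By the Cayley-Hamilton theorem and the monomial basis of $H$, the image of $H\otimes R_0$ in $\End_\Omega W_0$ is a finite $R_0$-module. It contains $H/\fp$, so $R_0$ has Krull dimension $n$.

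Hence the affine domain $R=k[t,t^{w_1}\Lambda_1,\ldots,t^{w_n}\Lambda_n]\subseteq\Omega[t]$ has dimension $n+1$. The variable $t$ is not a unit of $R$. Let $\mathfrak q$ be a prime minimal over it, so that $R/\mathfrak q$ has dimension $n$. Choose a discrete valuation of the fraction field of $R$ dominating $R_{\mathfrak q}$, and extend it to an absolute value on the algebraic extension $\Omega(t)$. Let $\mathcal V$ be the valuation ring and put $\theta=|t|^{-1}$.

Let $\mathcal L$ be the image of $\sum_d\mathcal Vt^dF_d$ in the endomorphism algebra of $W_0\otimes_\Omega\Omega(t)$. It is a $\mathcal V$-algebra, spanned by ordered monomials in the $t^{w_i}x_i$. Those factors with $i\leq n$ are integral over $\mathcal V$, and the others occur with bounded exponents. So $\mathcal L$ is a finite $\mathcal V$-module. It therefore preserves a lattice, and the norm of this lattice, restricted to $W_0$, satisfies (2).

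By Burnside's theorem $\mathcal L$ spans the endomorphism algebra. It is stable under $t^{w_i-1}\ad x_i$, since $\gr H$ is commutative. The eigenvalues of this operator thus lie in $\mathcal V$, which means that
$$|\lambda-\lambda'|\leq\theta^{w_i-1}\qquad(\lambda,\lambda'\in\Lambda_i).$$
Choose $u_i\in\Lambda_i$. Then $R/\mathfrak q$ is generated by the residues of the $n$ elements $t^{w_i}u_i$, so these residues are algebraically independent. This gives (1). In particular $|u_i|=\theta^{w_i}$, and (3) follows.
\end{proof}

Fix these data. Let $\cX$ be the set of isomorphism classes of simple $H_\Omega$-modules which satisfy (3). Let $\Gamma$ be the group of isometric $k$-automorphisms $\gamma$ of $\Omega$ with $\gamma u_i\sim u_i$ for all $i$. It acts on $\cX$.

\begin{lemma}\label{orbits}
\begin{enumerate}
\item The annihilator in $H$ of each member of $\cX$ is a minimal prime.
\item Given $\lambda_1,\ldots,\lambda_n\in\Omega$, only finitely many members of $\cX$ have $\lambda_i$ as an eigenvalue of $x_i$ for all $i\leq n$.
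\item $\Gamma$ has finitely many orbits on $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W(\fp,\iota)\in\cX$, and let $\lambda_i$ be an eigenvalue of $x_i$ on it, for $i\leq n$. By Lemma \ref{large}(1),
\begin{equation}\label{close}
g(\lambda)\sim g(u)\quad\text{for all nonzero polynomials }g\text{ over }k.
\end{equation}
So the $\lambda_i$ are algebraically independent. They are algebraic over $\iota(K_\fp)$, so $\GK H/\fp=n$, and (1) follows from (iii).

For (2) we may fix $\fp$. Let $K'$ be a splitting field over $K_\fp$ for the reduced characteristic polynomials of $x_1,\ldots,x_n$. Then $\iota$ extends to an embedding of $K'$ taking one of finitely many tuples $\mu$ of roots to $\lambda$. Such a $\mu$ is a transcendence basis of the finitely generated field $K'$, so only finitely many embeddings take it to $\lambda$.

By \eqref{close}, $u\mapsto\lambda$ defines an isometry $k(u)\to k(\lambda)$. The extensions of an absolute value to an algebraic closure are all conjugate, so this isometry extends to an element of $\Gamma$. Every orbit thus contains a module on which each $u_i$ is an eigenvalue of $x_i$, and (3) follows from (2).
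\end{proof}

\begin{lemma}\label{scales}
We have $\cO(W_0)\subseteq\cX$. If $\Lambda$ is the set of all eigenvalues of $x_1,\ldots,x_n$ on members of $\cO(W_0)$, then the set $\{|\lambda-\lambda'|:\lambda,\lambda'\in\Lambda\}$ is finite.
\end{lemma}

\begin{proof}
Each member of $\cO(W_0)$ is a composition factor of $Y\otimes W_0$ for some simple $H$-module $Y$. Give $Y\otimes W_0\cong W_0^{\dim Y}$ the maximum norm, and put $r=\dim_\Omega W_0$.

On $W_0$ we have $\|x_i-u_i\|\leq\theta^{w_i}$, and the Cayley-Hamilton theorem gives $\|(x_i-u_i)^r\|<\theta^{rw_i}$. Now $\Delta(x_i)\in1\otimes x_i+H\otimes F_{w_i-1}$. So $x_i$ acts on $Y\otimes W_0$ as $1\otimes x_i$ plus an operator of norm at most $\theta^{w_i-1}$. The strict inequality therefore holds on $Y\otimes W_0$ too. This proves the first claim.

By (i), $\dim Y$ is bounded. Moreover, the matrix entries of the $x_i$ on all the $Y\otimes W_0$ lie in one finite dimensional $k$-subspace of $\Omega$, since $Y$ is defined over $k$. A difference $\lambda-\lambda'$ is an eigenvalue of a matrix $A\otimes1-1\otimes A'$ built from two of these matrices. So it is a root of a monic polynomial of bounded degree, whose coefficients lie in a fixed finite dimensional $k$-subspace of $\Omega$.

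This subspace takes only finitely many absolute values, since nonzero elements of distinct absolute values are linearly independent over $k$. At a nonzero root of a polynomial, two nonzero terms have equal absolute value. This leaves finitely many possibilities for $|\lambda-\lambda'|$.
\end{proof}

\subsection{A finite orbit} The next lemma is the decisive use of the characteristic.

\begin{lemma}\label{burnside}
Let $\Sigma$ be a finitely generated submonoid of $\Gamma$, and let $a\in\Omega$. If only finitely many distances occur between points of $\Sigma a$, then $\Sigma a$ is finite.
\end{lemma}

\begin{proof}
We first show that, for $b\neq0$, the set $\Gamma b$ meets only finitely many $\sim$-classes. Let $b$ be a root of the monic polynomial $f(T)=\sum_jc_jT^j=\prod_l(T-b_l)$ over $k(u)$, and let $\gamma\in\Gamma$. By \eqref{close}, $\gamma c_j\sim c_j$ whenever $c_j\neq0$. Since $\sum_j\gamma(c_j)(\gamma b)^j=0$,
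$$|f(\gamma b)|<\max_j|c_j||b|^j=\prod_l\max(|b|,|b_l|).$$
Hence $\gamma b\sim b_l$ for some $l$, as required. It follows that, for $r>0$, the group $\Gamma$ has finite orbits on the $\mathbb F_p$-vector space
$$\Omega_r=\{b:|b|\leq r\}/\{b:|b|<r\}.$$

Let $r_1>\cdots>r_e=0$ be the distances occurring in $\Sigma a$. We show by induction on $j$ that $\Sigma a$ meets only finitely many closed balls of radius $r_j$. This is clear for $j=1$. Assume it for $r=r_j>0$. Each generator of $\Sigma$ maps this finite set of balls injectively to itself, so the group $\Gamma_1$ generated by $\Sigma$ permutes it. The stabiliser $\Gamma_2$ of the ball containing $a$ has finite index in $\Gamma_1$, and so is finitely generated.

For $\gamma\in\Gamma_2$, let $c(\gamma)$ be the class of $\gamma a-a$ in $\Omega_r$. Then $c(\gamma\gamma')=c(\gamma)+\gamma c(\gamma')$. So $c$ takes values in the $\mathbb F_p$-span of the orbits of its values on a finite generating set, and this span is finite. Thus $\Gamma_2a$, and hence also $\Gamma_1a$, lies in finitely many open balls of radius $r$. Two points of $\Sigma a$ in the same such ball are at distance at most $r_{j+1}$. This completes the induction, and the case $j=e$ is the lemma.
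\end{proof}

\begin{proposition}\label{finiteorbit}
There is $W\in\cX$ such that $\cO=\cO(W)$ is a finite subset of $\cX$, and
\begin{equation}\label{rigid}
\textit{if }\gamma\in\Aut(\Omega/k)\textit{ maps some member of }\cO\textit{ into }\cO,\textit{ then }\gamma\cO=\cO.
\end{equation}
\end{proposition}

\begin{proof}
Lemmas \ref{scales}, \ref{burnside} and \ref{orbits}(2) together show the following. If $\Sigma\subseteq\Gamma$ is a finitely generated monoid and $\Sigma W'\subseteq\cO(W_0)$, then $\Sigma W'$ is finite.

Using Lemma \ref{orbits}(3), choose $W\in\cO(W_0)$ so that $\cO=\cO(W)$ meets as few $\Gamma$-orbits as possible. Let $W'\in\cO$. Then $\cO(W')$ meets the same orbits, so it contains $\gamma W$ for some $\gamma\in\Gamma$. Thus $\gamma\cO\subseteq\cO(W')\subseteq\cO$. By the first paragraph, $\gamma^jW=W$ for some $j\geq1$, whence $W\in\gamma\cO\subseteq\cO(W')$. So $\cO(W')=\cO$ for every $W'\in\cO$, and this implies \eqref{rigid}.

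Choose representatives $W_1,\ldots,W_l\in\cO$ of the $\Gamma$-orbits which meet $\cO$. Write each of the finitely many composition factors of the modules $V\otimes W_j$ as $\gamma W_{j'}$ with $\gamma\in\Gamma$. Let $\Sigma$ be the monoid generated by these elements $\gamma$. It preserves $\cO$, by \eqref{rigid}. The subset $\bigcup_j\Sigma W_j$ of $\cO$ is closed under taking composition factors of $V\otimes-$, so it is all of $\cO$. It is finite, again by the first paragraph.
\end{proof}

\subsection{An invariant rational function}\label{invariant}

\begin{proof}[Proof of Theorem \ref{PI}]
Take $W$ and $\cO$ from Proposition \ref{finiteorbit}, and put $M_m=V^{\otimes m}\otimes W$. Each $M_m$ is a direct summand of $M_{m+1}$.

\emph{The module $\bigoplus_mM_m$ is faithful over $H_\Omega$.} Let $\phi$ be the representation on $W$. If $h$ kills every $M_m$, then $\sum h_1\otimes\phi(h_2)=0$ by \eqref{inner}. Therefore
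$$h\otimes1=\sum h_1\otimes\phi(S(h_2))\phi(h_3)=0.$$

\emph{Passage to $Q$.} By (v) and Lemma \ref{orbits}(1), the regular elements of $H$ act invertibly on each member of $\cO$, and hence on each $M_m$. So the $M_m$ are $Q$-modules, and their sum is faithful over $Q$. Since $Q$ is artinian, some $M=M_{m_0}$ is already faithful.

Let $\psi:H\to\End(V)\otimes H$ be the algebra map induced by $\Delta$. The artinian ring $\End(V)\otimes Q$ acts faithfully on $V\otimes M$. If $b\in H$ is regular, $\psi(b)$ acts invertibly on this module, and so is a unit of that ring. Thus $\psi$ extends to $Q\to\End(V)\otimes Q$, and $Q$ acts on every $M_{m+1}=V\otimes M_m$ through $\psi$.

\emph{An element which is constant on $\cO$.} Put
$$e=\prod_{W'\in\cO}\det(x_1|_{W'})\in\Omega.$$
Then $|e|>1$, so $e\notin k$. By \eqref{rigid}, $e$ is fixed by every automorphism which maps a member of $\cO$ into $\cO$. In particular, if $W(\fp,\iota)\in\cO$, then $e$ is fixed by $\Aut(\Omega/\iota(K_\fp))$, and so is purely inseparable over $\iota(K_\fp)$. Replacing $e$ by $e^q$ for a suitable $q\in\Pi$, we may assume that $e\in\iota(K_\fp)$ for all $W(\fp,\iota)\in\cO$.

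The element $\iota^{-1}(e)\in K_\fp$ depends only on $\fp$. Indeed, two such embeddings of $K_\fp$ differ by an automorphism of $\Omega$, and this automorphism fixes $e$. By (v) there is $f\in Q$ mapping to $\iota^{-1}(e)$ in $Q(H/\fp)$ for each of these primes $\fp$. Then $f$ acts as the scalar $e$ on each member of $\cO$. So $f-e$ is nilpotent on each $M_m$.

\emph{The contradiction.} Choose $q\in\Pi$ such that $f^q$ acts as $e^q$ on both $M$ and $V\otimes M$. Then $\psi(f^q)$ and $1\otimes f^q$ agree on the faithful module $V\otimes M$, so $\psi(f^q)=1\otimes f^q$. By induction, $f^q$ acts as $e^q$ on $M_m$ for all $m\geq m_0$, and hence for all $m$. Write $f^q=b^{-1}a$ with $a,b\in H$. Then
$$a\otimes1-b\otimes e^q\in H_\Omega$$
kills every $M_m$. It is nonzero, because $b\neq0$ and $e^q\notin k$. This contradicts faithfulness. Hence $n=0$, and $H$ is finite dimensional.
\end{proof}

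\subsection{Proofs of Theorem \ref{centre} and Corollary \ref{cases}}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{centre}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear. Assume (1). Then $\GK H$ is finite, so \S5 applies; let $\cZ$ be the Hopf centre. The quotient $\overline H$ is PI, and $P(\overline H)$ is finite dimensional by Proposition \ref{reduce}. So $\overline H$ is finite dimensional by Theorem \ref{PI}. Now (3) follows from Lemma \ref{lift}(1) and Theorem \ref{main}(4).

For the last claim we may take $T$ to be a right coideal subalgebra, replacing $H$ by $H^{\mathrm{cop}}$ if necessary. Then $T\cap F_d$ is an $\overline H$-comodule, whose socle is $T\cap\cZ\cap F_d$ by Lemma \ref{lift}(2). A comodule embeds in the injective hull of its socle, so
$$\dim(T\cap F_d)\leq\dim\overline H\cdot\dim(T\cap\cZ\cap F_d).$$
Hence $\GK(T\cap\cZ)=\GK T$, and Theorem \ref{main}(4) applies. The same conclusion then holds for any central Hopf subalgebra $\cZ'$ as in (3): it lies in the Hopf centre, and the proof of Lemma \ref{lift} applies to it unchanged.
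\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
(1) An iterated Hopf Ore extension is connected, and over an algebraically closed field of characteristic $p$ it is finite over its centre \cite[Proposition 1.2 and Corollary 2.4]{BZ}. Extending scalars, we see that $H$ is PI. Now apply Theorem \ref{centre}.

(2) The centre of $H$ is graded. So $\cZ$ is graded, and hence so is $\overline H$. By Propositions \ref{reduce} and \ref{graded}, $\overline H$ is finite dimensional.

(3) An affine algebra of Gel'fand-Kirillov dimension at most one is PI \cite{SSW}. This covers $n\leq1$. Let $H$ be a domain with $n=2$. A nonzero primitive element is transcendental, since a finite dimensional augmented domain equals $k$. So $\GK\cZ\geq1$ by Lemma \ref{sparse}. Then $\GK\overline H\leq1$, so $\overline H$ is PI. It is finite dimensional by Proposition \ref{reduce} and Theorem \ref{PI}.

In each case $H$ is a finite module over $\cZ$, which is affine by Corollary \ref{homo}. Hence $Z(H)$ is a finite $\cZ$-module, and is affine.
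\end{proof}

\section{Questions and discussion}\label{questions}

Throughout this section $p>0$.

\subsection{Is the polynomial identity automatic?} By Theorem \ref{centre}, the general form of the problem raised in \cite[Remarks 2.5(2)]{BZ} comes down to the following.

\begin{question}\label{q1}
Does every affine connected Hopf algebra of finite Gel'fand-Kirillov dimension satisfy a polynomial identity?
\end{question}

Proposition \ref{reduce} and Theorem \ref{PI} show that the answer is positive if and only if every such Hopf algebra with a finite dimensional primitive space is itself finite dimensional.

Theorem \ref{main} connects this with Etingof's question \cite[Question 1.1]{Et}, whether every filtered deformation of an affine commutative domain in characteristic $p$ is PI. A positive answer for the truncated polynomial algebras of Definition \ref{monomial}, which may contain nilpotent elements, would settle Question \ref{q1}. For positive results on Etingof's question, see Bell \cite{Bell} in Krull dimension two and Bell and Li \cite{BellLi} for polynomial algebras in three variables.

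\subsection{Large ambient Hopf algebras} Theorem \ref{main} bounds the growth of $H$, whereas in characteristic $0$ it is enough to bound that of $T$ \cite{Zhou}. Our construction of the filtration uses the two-sided coproduct, and does not answer the following.

\begin{question}
Let $T$ be an affine coideal subalgebra of an arbitrary connected Hopf algebra, with $\GK T<\infty$. Is $T$ a filtered deformation of an affine commutative algebra?
\end{question}

\end{document}
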